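\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,a4wide}

\let\phi\varphi
\let\epsilon\varepsilon
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Mahler's Z-Numbers to Bases Smaller Than Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Mahler's Z-numbers exist for uncountably many real bases smaller
than $2$. For $1.89\leq a<b\leq 2$, the bases in $[a,b]$ that admit a Z-number
form a set of Hausdorff dimension exactly $2-\log 2/\log b$.
\end{abstract}

\maketitle

\section{Introduction}

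This paper deals with geometric sequences whose fractional parts all lie in one
half of the unit interval. We study a linearized form of this condition
(Section~\ref{sec:linear}). We then construct such sequences with ratio smaller
than $2$ and compute the Hausdorff dimension of the set of possible ratios
(Section~\ref{sec:bases}). Both steps rest on estimates for small values of
integer polynomials (Section~\ref{sec:estimates}).

\subsection{Mahler's problem}

A real number $\xi>0$ is called a \emph{Z-number to base $\alpha>1$} if
\[
0\leq\{\xi\alpha^k\}<\tfrac12\qquad\text{for all }k\geq0,
\]
that is, if all the integers $\lfloor 2\xi\alpha^k\rfloor$ are even. We write
$\cZ$ for the set of bases that admit a Z-number.

In 1968 Mahler \cite{mahler} asked whether $3/2\in\cZ$. The expected answer is
no, and the question is open. Flatto \cite{flatto} bounded the number of
Z-numbers below a given size. Flatto, Lagarias and Pollington \cite{flp} proved
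that the numbers $\{\xi(3/2)^k\}$ never lie in an interval shorter than $1/3$.
For an account of the subject see Bugeaud \cite{bugeaud}.

\subsection{Real bases}

A construction of Tijdeman \cite{tijdeman} shows that every $\alpha\geq3$
belongs to $\cZ$. Dubickas \cite{dubickas}, who also allows negative $\xi$,
began the study of the set $\cZ$ itself. He found explicit algebraic elements
in $(5/4,3)$, as well as numbers in $(1,2)$ that admit no Z-number.

One can also fix $\xi$ and vary the base. Vijayaraghavan \cite{vijayaraghavan}
showed that any given interval contains all fractional parts $\{\alpha^k\}$,
$k\geq1$, for uncountably many $\alpha$. Results on the Hausdorff dimension of
such sets are due to Bugeaud and Moshchevitin \cite{bm}, Kahane \cite{kahane}
and Bugeaud, Liao and Rams \cite{blr}. For an interval of length $1/2$ these
constructions need a base large enough that the next condition can be met
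whatever choices were made before.

\subsection{Bases smaller than two}

Each condition $\{\xi\alpha^k\}<1/2$ removes about half of the candidates for
$\xi$, while their number is multiplied by $\alpha$ from one step to the next.
So a given base $\alpha<2$ should have no Z-number unless there is a special
reason for it. To our knowledge, all elements of $\cZ\cap(1,2)$ found so far
are algebraic, and it has been open whether this set is countable.

We show that it is not. Put
\[
\alpha_*=\sqrt{2+\pi/2}=1.8896\ldots.
\]
Our main result (Theorem~\ref{thm:exact}) states that
\begin{equation}\label{eq:main}
\dim_H\bigl(\cZ\cap[a,b]\bigr)=\min\Bigl(1,\;2-\frac{\log2}{\log b}\Bigr)
\qquad\text{whenever }\alpha_*\leq a<b.
\end{equation}
In particular $\cZ\cap(1,2)$ has Hausdorff dimension $1$, and the
transcendental elements of $\cZ$ are dense in $[\alpha_*,\infty)$. The same
holds if $[0,1/2)$ is replaced by an arbitrary half circle depending on $k$.
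The lower bound extends to arcs of any length $\theta$ and bases larger than
$\sqrt{2/\theta}$ (Theorem~\ref{thm:lower}).

We expect \eqref{eq:main} to hold with $\sqrt2$ in place of $\alpha_*$. Our
method does not reach that far, and it says nothing about the base $3/2$.

\subsection{The method}

We vary $\xi$ and the base together. As in the work of Pisot \cite{pisot}, two
consecutive terms of the sequence serve as coordinates. Near a fixed base
$\alpha$, a bounded change of these coordinates adds approximately
$v_1\alpha^k+v_2k\alpha^{k-1}$ to the $k$-th following term. There are thus
about $\alpha^2$ choices per step, of which half survive on average. The
difficulty is that all of them could fail at the same time.

We exclude this with a density on the half circle whose Fourier coefficients
have $\ell^1$-norm less than $\alpha^2$. Such $\ell^1$ bounds are familiar from
problems on missing digits, see e.g.\ Maynard \cite{maynard}. They give a
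compact set of positions to which one can always return, a recurrent compact
set in the sense of Moreira and Yoccoz \cite{my}. This density is not uniform,
so using it loses dimension. We show that it is needed only rarely.

The counting behind this concerns polynomials that are small at $\alpha$
together with their derivative. Without the derivative, bounds of this type
follow from a theorem of Shmerkin \cite{shmerkin}. We obtain them for most
$\alpha$ by an induction on the number of derivatives. To pass from
mean-square bounds to uniform bounds we approximate a stationary law by a
product of blocks. This idea comes from the work of Austin \cite{austin} and of
Jordan and Rapaport \cite{jr}; see also Wu \cite{wu}.

\subsection{Notation}

We put $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. Sequences are indexed from $0$, and
$\sigma$ is the left shift. The torus $\T^\infty$ carries the product topology
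and Haar measure. A function on $\T^n$ is regarded as a function of the first
$n$ coordinates of $\T^\infty$. If $F$ is a function on $\T^L$ or $\Z^L$, then
$F^{\otimes n}$ is the product of its values on $n$ consecutive blocks of
length $L$. On $\R^d$ we use the maximum norm, and integer parts are taken
coordinatewise.

For a finitely supported integer sequence $h$ we put
\[
Q_h(z)=\sum_k h_kz^k,\qquad \deg h=\deg Q_h,\qquad
\langle h\rangle=\sum_k|h_k|^{1/2}.
\]
Given $\alpha$, we write
$J_d(Q)=(Q(\alpha),Q'(\alpha),\ldots,Q^{(d-1)}(\alpha))$ and
$J_d(h)=J_d(Q_h)$.

The letter $H$ denotes entropy, with natural logarithms. By the \emph{Gibbs
inequality} we mean $H(X)+\E\log F(X)\leq\log\int F$ for $F\geq0$, where
entropy and integral refer to the same underlying measure.

\section{The Linearized Problem}\label{sec:linear}

\noindent Let $\alpha>1$ and $d\in\{1,2\}$. For $v\in\R^d$ and $k\in\Z$ put
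\[
\Lambda_kv=v_1\alpha^k+v_2k\alpha^{k-1},\qquad
Av=(\alpha v_1+v_2,\alpha v_2),
\]
where the second coordinate is omitted if $d=1$. Let
$\Lambda v=(\Lambda_kv)_{k\geq0}$. Then
\[
\sigma\Lambda v=\Lambda Av,\qquad \det A=\alpha^d,\qquad
h\cdot\Lambda v=v\cdot J_d(h).
\]
In this section we estimate, uniformly in $\eta\in\T^\infty$, the size of the
set of $v$ for which the coordinates of $\eta+\Lambda v$ stay in a given arc.

\subsection{Preliminaries}

A \emph{weight of length $L$} is a nonzero, finitely supported function
$c:\Z^L\to\Q_{\geq0}$ such that $\sum_hc(h)e(h\cdot y)\geq0$ for all
$y\in\T^L$. For such a weight and any $d\geq1$ put
\[
S_d(n)=\sum_{h\in\Z^{nL},\ |J_d(h)|\leq1}c^{\otimes n}(h).
\]
Let $0<\kappa\leq1$. We call $\alpha$ \emph{$\kappa$-regular} if for all
$d,L\geq1$ and all weights of length $L$
\begin{equation}\label{eq:regular}
\limsup_{n\to\infty}S_d(n)^{1/n}\leq
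\max\Bigl(c(0),\ \alpha^{-\kappa dL}\sum_hc(h)\Bigr).
\end{equation}
The following three lemmas are proved in Section~\ref{sec:estimates}.

\begin{Lem}\label{lem:regular}
The set of $\alpha>1$ that are not $\kappa$-regular has
$\frac{1+\kappa}2$-dimensional Hausdorff measure zero.
\end{Lem}

\begin{Lem}\label{lem:fibre}
Let $\alpha$ be $1$-regular. Let $c:\Z^L\to[0,1]$ be any function with $c(0)=1$
and $\sum_hc(h)<\alpha^{2L}$. Then
\[
\sup_{w\in\R^2}\ \sum_{h\in\Z^{nL},\ |J_2(h)-w|\leq1}c^{\otimes n}(h)
\leq e^{o(n)}.
\]
\end{Lem}

\begin{Lem}\label{lem:sparse}
For almost every $\alpha>1$ there is $\epsilon_0>0$ such that every $h$ of
sufficiently large degree $n$ with $|Q_h(\alpha)|\leq\alpha^{n/2}$ satisfies
$\langle h\rangle\geq\epsilon_0n$.
\end{Lem}

\noindent We call $\alpha$ \emph{generic} if it is transcendental, is
$1$-regular and satisfies the conclusion of Lemma~\ref{lem:sparse}. Almost
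every $\alpha>1$ is generic.

\subsection{Upper bounds}

\begin{Prop}\label{prop:upper}
Let $\alpha$ be $\kappa$-regular and $d\in\{1,2\}$. Let $V\geq0$ be continuous
on $\T^L$, with $\int V\leq1$ and $\max V<\alpha^{\kappa dL}$. Then
\[
\sup_{\eta\in\T^\infty}\int_{[0,1]^d}V^{\otimes n}(\eta+\Lambda v)\,dv
\leq e^{o(n)}.
\]
\end{Prop}

\begin{proof}
It suffices to treat $(V+t)/(1+t)$ for every $t>0$, so we assume $V>0$.
Suppose that for some $\epsilon>0$ and infinitely many $n$ there is an $\eta$
for which the integral has a value $Z\geq e^{\epsilon n}$. Let $v$ be a random
point of $[0,1]^d$ with density $V^{\otimes n}(\eta+\Lambda v)/Z$. Let
$y_a\in\T^L$ be block number $a$ of $\eta+\Lambda v$, and put
$C_a=\lfloor A^{aL}v\rfloor$.

The differential entropy of $v$ equals $\log Z-\sum_{a<n}\E\log V(y_a)$. For
every $b$ it is at most $H(C_b)-bdL\log\alpha$. Fix $N$, sum this over
$n\leq b<n+N$, and use $H(C_{a+N})\leq H(C_a)+H(C_{a+N}\mid C_a)$. From now on
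let $a$ be uniform on $\{0,\ldots,n-1\}$ and independent of $v$. We obtain, as
$n\to\infty$,
\begin{equation}\label{eq:excess}
H(C_{a+N}\mid C_a,a)+N\,\E\log V(y_a)\geq(\epsilon+dL\log\alpha)N-o(1).
\end{equation}

Put $Y=\sigma^{aL}(\eta+\Lambda v)+\zeta$. Here $\zeta$ is independent of
everything else and has independent coordinates with a common Lipschitz
density. We take its support so close to $0$ that adding $\zeta$ changes
$\log V$ by at most $\epsilon/2$. Along a subsequence of the $n$, the law of
$Y$ converges to a $\sigma^L$-invariant law, and for each $M$ the density of
the first $M$ blocks converges uniformly to a continuous function $p_M$. The
numbers $D_M=\int p_M\log p_M$ are superadditive and $O(M)$. Hence $D_M/M$ has
a finite limit.

Fix $M$. The function $(p_MV^{\otimes M})^{1/2}$ has integral at most $1$, and
its square has integral less than $\alpha^{\kappa dLM}$. So there is a positive
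trigonometric polynomial $u$ on $\T^{ML}$, with coefficients in $\Q(i)$, such
that
\[
u\geq(p_MV^{\otimes M})^{1/2},\qquad\int u\leq2,\qquad
\int u^2\leq\alpha^{\kappa dLM}.
\]
Then $c=|\widehat u|^2$ is a weight of length $ML$, and \eqref{eq:regular}
gives $S_d(k)\leq4^ke^{o(k)}$ for this weight.

Let $N=kM$ with $k$ large, and keep only the first $N$ blocks of $Y$. Let $v'$
be a conditionally independent copy of $v$ given $(a,C_a)$. Put
$\delta=\alpha^{-NL}N^{-2}$, and let $w$ be a point of $\delta\Z^d$ nearest to
$A^{aL}(v'-v)$. Then $|w|\leq2$. Given $a$, $v$ and $w$, there are $O(1)$
possibilities for $\lfloor A^{(a+N)L}v'\rfloor$. Therefore
\begin{equation}\label{eq:w}
H(w\mid Y)\geq H(w\mid a,v)\geq H(C_{a+N}\mid C_a,a)-O(1).
\end{equation}
The coordinates of $Y+\Lambda w$ differ by $O(1/N)$ from those of
$\sigma^{aL}(\eta+\Lambda v')+\zeta$, which has the same law as $Y$. With
$F(y,w)=u^{\otimes k}(y)\,u^{\otimes k}(y+\Lambda w)$ we thus have, for large
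$n$,
\begin{equation}\label{eq:F}
\E\log F(Y,w)\geq2k\int p_M\log u-O_M(1)
\geq kD_M+N\int p_1\log V-O_M(1).
\end{equation}

Let $K\geq0$ be a Schwartz function with $K\geq1$ on $[-2,2]^d$ and with
$\widehat K$ supported in $[-1,1]^d$. On the support of $c^{\otimes k}$ we have
$|J_d(h)|=O_M(N\alpha^{NL})$, which is less than $\delta^{-1}-1$. So Poisson
summation gives
\[
\sum_{w\in\delta\Z^d,\,|w|\leq2}\int F(y,w)\,dy
\leq\sum_hc^{\otimes k}(h)\sum_{w\in\delta\Z^d}K(w)e(w\cdot J_d(h))
\ll\delta^{-d}S_d(k).
\]
The pair $(Y,w)$ has entropy $-D_N+H(w\mid Y)+o(1)$. Apply the Gibbs inequality
to it, insert \eqref{eq:excess}, \eqref{eq:w} and \eqref{eq:F}, and let
$n\to\infty$. This yields
\[
\epsilon N/2\leq D_N-kD_M+k\log4+o(k).
\]
Divide by $N$, and let first $k$ and then $M$ tend to infinity. We get
$\epsilon\leq0$, a contradiction.
\end{proof}

\begin{Cor}\label{cor:cover}
Let $\alpha$ be $\kappa$-regular, $d\in\{1,2\}$, $0<\theta<1$ and
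$\epsilon>0$. There is $\tau>0$ such that, for all large $n$ and all arcs
$I_0,\ldots,I_{n-1}$ of length $\theta+\tau$, the set
\[
\{A^nv:\ |v|\leq1,\ \Lambda_kv\in I_k\text{ for }0\leq k<n\}
\]
can be covered by $\bigl(e^\epsilon\alpha^d\max(\theta,\alpha^{-\kappa d})\bigr)^n$
unit cubes.
\end{Cor}

\begin{proof}
Take $\theta_1$ slightly larger than $\max(\theta,\alpha^{-\kappa d})$. For
small $\tau$ there is a continuous $V$ on $\T$ with $0\leq V\leq1/\theta_1$ and
$\int V\leq1$ that equals $1/\theta_1$ on an arc of length $\theta+3\tau$. We
have $|\Lambda_kw|\ll|w|$ uniformly in $k<0$. So moving $A^nv$ by a small fixed
amount $r$ moves each $\Lambda_kv$, $k<n$, by less than $\tau$. By
Proposition~\ref{prop:upper}, the $r$-neighborhood of our set has volume at
most $\alpha^{dn}\theta_1^ne^{o(n)}$.
\end{proof}

\subsection{Lower bounds}

For $0<\theta<1$ let $B(\theta)$ be the infimum of
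$\sum_{h\in\Z}|\widehat\phi(h)|$ over all probability densities $\phi$ on $\T$
with compact support in the open arc $(0,\theta)$.

\begin{Lem}\label{lem:B}
We have $B(\theta)\leq2/\theta$ and $B(1/2)\leq2+\pi/2$.
\end{Lem}

\begin{proof}
The triangular density with base $[-\theta/2,\theta/2]$ has nonnegative Fourier
coefficients, and their sum is $2/\theta$. For $\theta=1/2$ we use
\[
\pi\max(\sin2\pi y,0)=1+\frac\pi2\sin2\pi y
-2\sum_{k\geq1}\frac{\cos4\pi ky}{4k^2-1},
\]
whose coefficients have $\ell^1$-norm $1+\pi/2+1$. In both cases we shrink the
support by a dilation close to the identity. The dilated densities are
uniformly Lipschitz, so the $\ell^1$-tails of their Fourier series are
uniformly small and the norms converge.
\end{proof}

\noindent The next proposition is the main step. It provides a compact set
$\{f\geq1/2\}$ from which one can return to its interior in almost as many ways
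as Corollary~\ref{cor:cover} permits.

\begin{Prop}\label{prop:return}
Let $\alpha$ be generic, $B(\theta)<\alpha^2$ and $\epsilon>0$. There is
$\tau>0$ with the following property. For every sufficiently small $\rho>0$
there are a continuous $f:\T^\infty\to\R$ with $\int f=1$ and arbitrarily large
integers $n$ such that, whenever $f(\eta)\geq1/2$, the set $G(\eta)$ of all
$v\in\R^2$ with
\[
|v|\leq2\rho,\qquad
\eta_k+\Lambda_kv\in[3\tau,\theta-3\tau]\quad(0\leq k<n),\qquad
f(\sigma^n(\eta+\Lambda v))>\tfrac34
\]
has area at least $(e^{-\epsilon}\theta)^n$.
\end{Prop}

\begin{proof}
\emph{Two densities.} Fix a density $\phi_0$ with compact support in
$(0,\theta)$ and $B=\sum|\widehat{\phi_0}|<\alpha^2$. Let $0<\delta<1$ satisfy
$(eB)^{2\delta}\leq e^\epsilon$. Let $\psi_0$ be the uniform density on a
closed subarc of $(0,\theta)$ that contains the support of $\phi_0$ and has
length at least $e^{-\delta}\theta$. Then
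\[
\sum|\widehat{\psi_0}|^2=\max\psi_0\leq\max\phi_0\leq B.
\]
Let $\omega$ be a probability density with small support around $0$ such that
$|\widehat\omega(h)|\leq\exp(-s|h|^{1/2})$ for some $s>0$ and all $h\in\Z$. An
infinite convolution of uniform densities with lengths proportional to
$j^{-3/2}$, $j\geq1$, will do. The densities $\phi=\phi_0*\omega$ and
$\psi=\psi_0*\omega$ are supported in $[4\tau,\theta-4\tau]$ for some $\tau>0$.

We claim that there is $s'>0$ such that, for each fixed finitely supported
$h'$ and for $\delta N/2\leq j\leq N$,
\begin{equation}\label{eq:decay}
\sum_{\substack{\sigma^Nh=h'\\ \deg h\geq j}}\
\prod_{k<j}|\widehat\phi(h_k)|\prod_{j\leq k<N}|\widehat\psi(h_k)|^2\;
(1+|J_2(h)|)^{-3}\ll e^{-s'N}.
\end{equation}
To see this, choose $L$ with $2B^L<\alpha^{2L}$ and apply
Lemma~\ref{lem:fibre} to
\[
c=\max\bigl(|\widehat{\phi_0}|^{\otimes L},\
(|\widehat{\psi_0}|^2)^{\otimes L}\bigr).
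\]
The at most two blocks that are cut by $j$ or $N$ are summed trivially. Hence,
if $\phi,\psi$ are replaced by $\phi_0,\psi_0$, the products in
\eqref{eq:decay} add up to at most $e^{o(N)}$ over those $h$ for which $J_2(h)$
lies in a given unit square. So the terms with $|J_2(h)|>\alpha^{j/2}$
contribute at most $\alpha^{-j/2}e^{o(N)}$. For the other terms
Lemma~\ref{lem:sparse} gives $\langle h\rangle\geq\epsilon_0j$, and $\omega$
supplies a factor $O(e^{-s\epsilon_0j})$. This proves \eqref{eq:decay}.

\emph{The function $f$.} Let $\chi$ be a smooth probability density on $\R^2$
supported in $|v|\leq\rho$, and put
\[
f_N(\eta)=\int\chi(v)\,\phi^{\otimes N}(\eta+\Lambda v)\,dv
=\sum_{h\in\Z^N}\widehat\phi^{\otimes N}(h)\,\widehat\chi(-J_2(h))\,
e(h\cdot\eta).
\]
The difference $f_N-f_{N-1}$ consists of the terms with $\deg h=N-1$. The proof
of \eqref{eq:decay} shows that it is exponentially small, uniformly in $\eta$.
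So $f_N$ converges uniformly to a continuous function $f$ with $\int f=1$. The
set $\{f>3/4\}$ is open and nonempty. Hence its indicator function has a
minorant $g$ that is a real trigonometric polynomial with mean $4\gamma>0$.
Put $t=(4/\gamma)^{1/\delta}$.

\emph{One block.} Let $N$ be large, $j=\lfloor\delta N\rfloor$, and consider
the two densities
\[
\Phi=\phi^{\otimes N},\qquad\Psi=\phi^{\otimes j}\otimes\psi^{\otimes(N-j)}
\]
on $\T^N$. For $W\in\{\Phi,\Psi\}$ define continuous functions on $\T^N$ by
\begin{align*}
T_{W,h'}(\eta)&=\int\chi(v)\,W(\eta+\Lambda v)\,
e(h'\cdot\sigma^N\Lambda v)\,dv,\\
\Delta_W&=4\gamma\,|T_{W,0}-f_j|
+\sum_{h'\neq0}|\widehat g(h')|\,|T_{W,h'}|.
\end{align*}
If $f(\eta)\geq1/2$ and $\Delta_W(\eta)\leq\gamma/2$, then expanding $g$ gives
\begin{equation}\label{eq:block}
\int\chi(v)\,W(\eta+\Lambda v)\,
\mathbf 1\bigl[f(\sigma^N(\eta+\Lambda v))>\tfrac34\bigr]\,dv
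\geq4\gamma f_j(\eta)-\Delta_W(\eta)\geq\gamma.
\end{equation}

We have $T_{\Phi,0}=f_N$. Together with the case $j=N$ of \eqref{eq:decay},
this shows that $\Delta_\Phi\to0$ uniformly. So \eqref{eq:block} holds for
$W=\Phi$ whenever $f(\eta)\geq1/2$.

For $\Psi$ we have a bound in mean square. Each of the functions
$T_{\Psi,0}-f_j$ and $e(h'\cdot\sigma^N\eta)T_{\Psi,h'}$, $h'\neq0$, has the
form
\[
T(\eta)=\sum_{\sigma^Nh=h',\ \deg h\geq j}
\widehat\Psi(h_0,\ldots,h_{N-1})\,\widehat\chi(-J_2(h))\,e(h\cdot\eta).
\]
By the Sobolev inequality in $v$ and Parseval's identity in $\eta$,
\[
\int\max_{|v|\leq2\rho}|T(\eta+\Lambda v)|^2\,d\eta
\ll\sum_h|\widehat T(h)|^2(1+|J_2(h)|)^4.
\]
This tends to $0$ by \eqref{eq:decay}. Put
$\Delta^*(y)=\max_{|v|\leq\rho}\Delta_\Psi(y+\Lambda v)$. By translation
invariance,
\[
\int\Phi\Delta^*
=\iint\chi(v)\,(\Phi\Delta^*)(\eta+\Lambda v)\,dv\,d\eta
\leq\max f_N\int\max_{|v|\leq2\rho}\Delta_\Psi(\eta+\Lambda v)\,d\eta,
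\]
which also tends to $0$. We now fix $N$ so large that $\gamma>e^{-\delta N}$
and that the function
\[
V=\tfrac12\bigl(\Psi+t\,\Phi\min(1,2\Delta^*/\gamma)\bigr)
\]
satisfies $\int V\leq1$ and $\max V\leq tB^N<\alpha^{2N}$.

\emph{Many blocks.} Let $f(\eta)\geq1/2$ and $n=lN$ with $l$ large. For
$v_0,\ldots,v_{l-1}$ in the support of $\chi$ define
\[
\eta^{(0)}=\eta,\qquad y^{(i)}=\eta^{(i)}+\Lambda v_i,\qquad
\eta^{(i+1)}=\sigma^Ny^{(i)}.
\]
Call the index $i$ \emph{bad} if $\Delta_\Psi(\eta^{(i)})>\gamma/2$. Put
$W_i=\Phi$ if $i$ is bad and $W_i=\Psi$ otherwise. Integrating successively
over $v_{l-1},\ldots,v_0$, we see from \eqref{eq:block} that
\begin{equation}\label{eq:paths}
\int\prod_{i<l}\chi(v_i)\,W_i(y^{(i)})\,
\mathbf 1\bigl[f(\eta^{(i+1)})>\tfrac34\bigr]\,dv_0\cdots dv_{l-1}
\geq\gamma^l.
\end{equation}

We always have $W_i(y^{(i)})\leq2V(y^{(i)})$, and for bad $i$ even
$W_i(y^{(i)})\leq2V(y^{(i)})/t$. Moreover
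\[
y^{(i)}=\sigma^{iN}\Bigl(\eta+\Lambda v_0
+\Lambda\sum_{1\leq r\leq i}A^{-rN}v_r\Bigr).
\]
So for fixed $v_1,\ldots,v_{l-1}$ we have
$\prod_iV(y^{(i)})=V^{\otimes l}(\eta'+\Lambda v_0)$ with some $\eta'$ that
does not depend on $v_0$. By Proposition~\ref{prop:upper}, the tuples with more
than $\delta l$ bad indices contribute at most
\[
t^{-\delta l}2^le^{o(l)}=(\gamma/2)^le^{o(l)}
\]
to \eqref{eq:paths}, uniformly in $\eta$. The remaining tuples therefore
contribute at least $\gamma^l/2$. For them
$\prod_iW_i(y^{(i)})\leq(B^{2\delta}e^\delta/\theta)^n$. Hence we can fix
$v_1,\ldots,v_{l-1}$ so that the integrand of \eqref{eq:paths} is positive on a
set of $v_0$ of area at least
\[
\frac{\gamma^l}{2\max\chi}\bigl(B^{-2\delta}e^{-\delta}\theta\bigr)^n
\geq(e^{-\epsilon}\theta)^n.
\]

For each such $v_0$ put $v=\sum_{i<l}A^{-iN}v_i$. Then $|v|\leq2\rho$ and
$\sigma^n(\eta+\Lambda v)=\eta^{(l)}$. Block number $i$ of $\eta+\Lambda v$
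differs from the first $N$ coordinates of $y^{(i)}$ by $O(\rho)$, with a
constant depending only on $\alpha$. This is less than $\tau$ if $\rho$ is
small. Thus $v\in G(\eta)$.
\end{proof}

\section{Bases That Admit Z-Numbers}\label{sec:bases}

\noindent Let $I=(I_k)_{k\geq0}$ be a sequence of arcs of length $\theta$, with
left endpoints $a_k$. We denote by $\cZ(I)$ the set of all $\beta>1$ for which
there is $\xi>0$ with $\xi\beta^k\in I_k$ modulo $1$ for all $k\geq0$. In this
section we construct a Cantor set of such pairs $(\beta,\xi)$ with $\beta$
close to a given generic base.

\subsection{Preliminaries}

Fix $\alpha>1$. For $z=(\beta,\xi)$ and $m\geq0$ put
\[
P_m(z)=\bigl(\xi\beta^m,\ (\beta-\alpha)\xi\beta^m\bigr)\in\R^2,\qquad
\mathbf y_m(z)=(\xi\beta^{m+k}-a_{m+k})_{k\geq0}\in\T^\infty.
\]
The point $P_m(z)$ determines $z$. If $z'=(\beta',\xi')$ and
$v=P_m(z')-P_m(z)$, then
\begin{equation}\label{eq:base}
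\beta'-\beta=\frac{v_2-(\beta-\alpha)v_1}{\xi\beta^m+v_1}.
\end{equation}

\begin{Lem}\label{lem:linearize}
Let $u>0$ be small in terms of $\alpha$. Suppose that $\beta$ and $\beta'$ lie
in $U=[\alpha-u,\alpha+u]$, and let $v=P_m(z')-P_m(z)$. Then
\begin{align}
P_{m+k}(z')-P_{m+k}(z)&=A^kv+O_k(u|v|)&&(k\geq0),\label{eq:future}\\
P_{m-k}(z')-P_{m-k}(z)&=O(\alpha^{-k/2}|v|)&&(0\leq k\leq m).\label{eq:past}
\end{align}
The constants do not depend on $m$, $u$, $z$ or $z'$.
\end{Lem}

\begin{proof}
If $P_m(z)=(p,r)$, then $\xi\beta^{m+k}=p(\alpha+r/p)^k$ for every $k\in\Z$.
The gradient of this function of $(p,r)$ is
\[
\bigl(\beta^k-k(\beta-\alpha)\beta^{k-1},\ k\beta^{k-1}\bigr).
\]
It depends only on $\beta$, and it represents $\Lambda_k$ when $\beta=\alpha$.
The points $(p,r)$ with $p>0$ and $\beta\in U$ form a convex set. Both claims
now follow from the mean value theorem, since the second coordinate of
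$P_{m+k}(z)$ is $\xi\beta^{m+k+1}-\alpha\xi\beta^{m+k}$.
\end{proof}

\noindent In particular, coordinate $k$ of $\mathbf y_m(z')$ differs from that
of $\mathbf y_m(z)+\Lambda v$ by $O_k(u|v|)$.

\subsection{The Construction}

\subsubsection*{Input}
We are given the arcs $I_k$, a generic $\alpha$ with $B(\theta)<\alpha^2$, and
$\epsilon>0$. We choose the remaining parameters in this order.
\begin{itemize}
\item A number $0<\tau<1$ that is small enough both for
Proposition~\ref{prop:return} and for Corollary~\ref{cor:cover} with
$d=\kappa=1$.
\item A number $\rho>0$ that is small in terms of the previous data.
\item The function $f$ and a large integer $n$ from
Proposition~\ref{prop:return}.
\item A number $u>0$ that is small in terms of all of these.
\end{itemize}
We put $M=\bigl\lceil\frac14(e^{-\epsilon}\alpha^2\theta)^n\bigr\rceil$.

\subsubsection*{First step}
The powers of $\alpha$ are linearly independent over $\Q$. By Kronecker's
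theorem there is an arbitrarily large $\xi_0$ with
$f(\mathbf y_0(\alpha,\xi_0))>3/4$. We take $\xi_0$ large in terms of $u$. The
pair $(\alpha,\xi_0)$ is the only node of level $0$.

\subsubsection*{Step $i+1$ for $i\geq0$}
Let $m=in$, and let $z$ be a node of level $i$ with
$f(\mathbf y_m(z))\geq1/2$.
\begin{itemize}
\item Choose $M$ points $v\in G(\mathbf y_m(z))$ whose images under $A^n$ have
mutual distances at least $1$.
\item For each of them define a child $z'$ of $z$ by $P_m(z')=P_m(z)+v$.
\end{itemize}

\subsubsection*{Output}
The set of limits $(\beta,\xi)$ along the infinite branches of this tree.

\begin{Prop}\label{prop:defined}
The construction never stops, and the nodes converge along every branch. The
base of each limit lies in $\cZ(I)\cap U$.
\end{Prop}

\begin{proof}
By \eqref{eq:base} and \eqref{eq:past}, step $i+1$ changes $\beta$ by
$O(\xi_0^{-1}\alpha^{-m/2})$ and $\xi$ by $O(\rho\alpha^{-m/2})$. By induction
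all nodes lie in $U\times[\xi_0-1,\xi_0+1]$, and they converge along every
branch.

If $f(\mathbf y_m(z))\geq1/2$, then $A^nG(\mathbf y_m(z))$ has area at least
$(e^{-\epsilon}\alpha^2\theta)^n$. So the $M$ points can be chosen. The
function $f$ is uniformly continuous and $u$ is small. Therefore
\eqref{eq:future} shows that every child $z'=(\beta',\xi')$ satisfies
\[
f(\mathbf y_{m+n}(z'))\geq\tfrac12,\qquad
\xi'\beta'^{\,k}-a_k\in[2\tau,\theta-2\tau]\quad(m\leq k<m+n).
\]
The first property allows the next step. By \eqref{eq:past}, all later steps
together change each $P_k$ with $k\leq m+n$ by $O(\rho)$. This is less than
$\tau$, so every limit satisfies $\xi\beta^k\in I_k$ for all $k$.
\end{proof}

\begin{Thm}\label{thm:lower}
Let $I$ be any sequence of arcs of length $\theta\in(0,1)$, and let
$\sqrt{B(\theta)}\leq a<b$. Then
\[
\dim_H\bigl(\cZ(I)\cap[a,b]\bigr)\geq
\min\Bigl(1,\;2+\frac{\log\theta}{\log b}\Bigr).
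\]
This applies in particular if $a\geq\sqrt{2/\theta}$.
\end{Thm}

\begin{proof}
Run the construction with a generic $\alpha\in(a,b)$ and with
$U\subset[a,b]$. Choose a branch uniformly at random, and let $\mu$ be the law
of the base of its limit. Let $U'$ be an interval of length
$(\xi_0+1)^{-1}(\alpha+u)^{-(l+1)n}$. We estimate $\mu(U')$.

Let $z$ be a node of level $i<l$, and put $m=in$. Let $z'$ and $z''$ be limits
of branches through $z$ with bases $\beta',\beta''\in U'$. Then
$w=\xi''\beta''^{\,m}-\xi'\beta'^{\,m}$ is $O(\rho)$, so $|w|\leq1$. For
$0\leq k\leq n+1$ we have
\[
\xi''\beta''^{\,m+k}-\xi'\beta'^{\,m+k}
=w\beta''^{\,k}+\xi'\beta'^{\,m}(\beta''^{\,k}-\beta'^{\,k})
=w\alpha^k+O_n(u)+O(n\alpha^{-n}).
\]
The error is less than $\tau/2$. Keep $z'$ fixed and let $z''$ vary. Then the
numbers $w\alpha^k$, $k<n$, lie in fixed arcs of length $\theta+\tau$. By
Corollary~\ref{cor:cover} with $d=1$, the number $w\alpha^n$ lies in one of at
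most
\[
D=\bigl(e^\epsilon\max(\alpha\theta,1)\bigr)^n
\]
unit intervals. Hence $P_{m+n}(z'')$ lies in one of $O(D)$ unit squares.

By \eqref{eq:future}, the values of $P_{m+n}$ at the children of $z$ have
mutual distances at least $1/2$. Passing to a limit changes them by $O(\rho)$.
So at most $CD$ of the $M$ children of $z$ lead to a base in $U'$, where $C$
depends only on $\alpha$. It follows that $\mu(U')\leq(CD/M)^l$.

The mass distribution principle now gives
\[
\dim_H\bigl(\cZ(I)\cap U\bigr)\geq\frac{\log(M/CD)}{n\log(\alpha+u)}
\geq\frac{\min(\log\alpha,\ \log(\alpha^2\theta))-3\epsilon}
{\log(\alpha+u)}.
\]
Let $u$ and $\epsilon$ tend to $0$, and let $\alpha$ tend to $b$ through
generic values.
\end{proof}

\subsection{The dimension for half circles}

\begin{Thm}\label{thm:exact}
Let $I$ be any sequence of arcs of length $1/2$, and let
$\sqrt{2+\pi/2}\leq a<b$. Then
\[
\dim_H\bigl(\cZ(I)\cap[a,b]\bigr)=\min\Bigl(1,\;2-\frac{\log2}{\log b}\Bigr).
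\]
\end{Thm}

\begin{proof}
The lower bound follows from Theorem~\ref{thm:lower} and Lemma~\ref{lem:B}.

For the upper bound take $\kappa=3/5$. By Lemma~\ref{lem:regular}, the bases
that are not $\kappa$-regular form a set of dimension at most $4/5$. We may
ignore them, because $2-\log2/\log\alpha_*>0.9$.

Let $\alpha\in[a,b]$ be $\kappa$-regular and let $\epsilon>0$. We have
$\alpha^{2\kappa}\geq\alpha_*^{6/5}>2$. Apply Corollary~\ref{cor:cover} with
$d=2$ and $\theta=1/2$. Fix a large $n$ and then a small $u$. For $X>1$
consider all pairs $z=(\beta,\xi)\in U\times[1/X,X]$ with $\xi\beta^k\in I_k$
for all $k$.

Suppose that $P_m(z)$ and $P_m(z')$ lie in the same unit square for two such
pairs, and let $v$ be their difference. By \eqref{eq:future}, each
$\Lambda_kv$ with $k<n$ lies in an arc of length $1/2+\tau$ that depends only
on $z$. So $P_{m+n}(z')$ lies in one of at most $(e^{2\epsilon}\alpha^2/2)^n$
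unit squares. By induction, the values of $P_{ln}$ on our pairs are covered by
$O_X\bigl((e^{2\epsilon}\alpha^2/2)^{ln}\bigr)$ unit squares. By
\eqref{eq:base}, the bases that belong to one such square lie in an interval of
length $O_X((\alpha-u)^{-ln})$. Since $X$ is arbitrary, we get
\[
\dim_H\bigl(\cZ(I)\cap U\bigr)\leq
\frac{\log(\alpha^2/2)+2\epsilon}{\log(\alpha-u)}
\leq2-\frac{\log2}{\log b}+4\epsilon.
\]
Countably many such intervals $U$ cover the $\kappa$-regular points of
$[a,b]$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{Cor}
The set $\cZ\cap(1,2)$ has Hausdorff dimension $1$, and the transcendental
elements of $\cZ$ are dense in $[\alpha_*,\infty)$. For any sequence
$(e_k)_{k\geq0}$ in $\{0,1\}$, the same is true of the set of $\alpha$ for
which some $\xi>0$ satisfies $\lfloor\xi\alpha^k\rfloor\equiv e_k\pmod2$ for
all $k\geq0$.
\end{Cor}

\begin{proof}
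Apply Theorem~\ref{thm:exact} with $I_k=[e_k/2,(e_k+1)/2)$ and double $\xi$. A
set of positive dimension contains transcendental numbers.
\end{proof}

\subsection*{Remark}
The restriction $\alpha>\alpha_*$ in the lower bound comes from the condition
$B(1/2)<\alpha^2$. It guarantees that the construction can pass the rare bad
blocks in the proof of Proposition~\ref{prop:return}. For the other blocks we
used the mean square of the uniform density, which requires only
$\alpha^2>2$.

\section{Estimates for Small Values of Polynomials}\label{sec:estimates}

\noindent It remains to prove Lemmas~\ref{lem:regular}, \ref{lem:fibre}
and~\ref{lem:sparse}.

\subsection{Regular bases}

The idea is the following. Suppose that $d$ successive derivatives of a
polynomial, starting with the polynomial itself, are small at $\alpha$, and
that the next one is not. Then this happens only on a very short interval,
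whereas the first $d-1$ of them stay small on a much longer one.

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
There are countably many weights, so we fix one, of length $L$. We restrict
$\alpha$ to a compact subinterval of $(1,\infty)$. Implied constants may depend
on these data and on the orders of the derivatives involved. Put
$S_0(n)=(\sum_hc(h))^n$. By the \emph{mass} of a set of $h\in\Z^{nL}$ we mean
the sum of $c^{\otimes n}$ over it.

The function $K(t)=\prod_i\max(1-|t_i|,0)$ on $\R^d$ and the weight $c$ have
nonnegative Fourier transforms. Hence $\sum_hc^{\otimes n}(h)K(J_d(h)-w)$ is
largest at $w=0$. So for $R\geq1$ and any $w$, the $h$ with
$|J_d(h)-w|\leq R$ have mass $O(R^dS_d(n))$.

For $h\in\Z^{(m+n)L}$ write $Q_h=Q_{h'}+z^{mL}Q_{h''}$ with $h'\in\Z^{mL}$. The
derivatives of $z^{-mL}Q_{h'}$ at $\alpha$ are $O(1)$. Summing over $h'$ for
fixed $h''$, and then over $h''$, we find that the $h$ with
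$|J_d(Q_h)|\leq R$ and $|J_{d'}(z^{-mL}Q_h)|\leq R$ have mass
\begin{equation}\label{eq:split}
O\bigl(R^{d+d'}S_d(m)S_{d'}(n)\bigr).
\end{equation}
In particular $S_d(m+n)\leq CS_d(m)S_d(n)$. Therefore
\[
\lambda_d(\alpha)=\lim_{n\to\infty}\frac{\log S_d(n)}n
=\inf_n\frac{\log(CS_d(n))}n
\]
exists, and it is nonincreasing in $d$. For fixed $n$, the value of $S_d(n)$
near a point $\alpha_0$ is at most its value at $\alpha_0$. So for each
$\epsilon>0$ the bound $S_d(n)\ll e^{(\lambda_d(\alpha_0)+\epsilon)n}$ holds
uniformly in a neighborhood of $\alpha_0$.

Let $\nu$ be a finite measure with $\nu(U)\ll|U|^{(1+\kappa)/2}$ for all
intervals $U$. We claim that for $\nu$-almost every $\alpha$ and all $d\geq1$,
\begin{equation}\label{eq:descent}
\lambda_d>\lambda_{d+1}\quad\Longrightarrow\quad
\lambda_d\leq\lambda_{d-1}-\kappa L\log\alpha.
\end{equation}

Suppose that \eqref{eq:descent} fails at $\alpha_0$, and let the $\lambda_j$
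denote the values at $\alpha_0$. Choose a small $\delta>0$, a much smaller
$\epsilon>0$, and a small interval $U$ around $\alpha_0$ with right endpoint
$\alpha_+$. For large $n$ put $m=\lfloor\delta n\rfloor$ and
$T=\alpha_0^{(2n-m)L}$. For $\alpha\in U$ we divide the $h$ that occur in
$S_d(2n)$ into two classes.

The first class consists of those with $|Q_h^{(d)}(\alpha)|\leq T$. They
satisfy $|J_{d+1}(z^{-(2n-m)L}Q_h)|\leq e^{O(\epsilon n)}$. By
\eqref{eq:split} their mass is at most
\begin{equation}\label{eq:first}
\exp\bigl((2\lambda_d-\delta(\lambda_d-\lambda_{d+1})+O(\epsilon))n\bigr).
\end{equation}

A given $h$ belongs to the second class only where $|Q_h^{(d-1)}|\leq1$ and
$|Q_h^{(d)}|>T$. This set consists of $O(n)$ intervals of length at most $2/T$.
Cut $U$ into intervals of length about $\alpha_+^{-nL}$, and suppose that $h$
is in the second class at some point of one of them. The derivatives of $Q_h$
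on $U$ are at most $n^{O(1)}\alpha_+^{2nL}$. By Taylor's formula, at the
midpoint of that interval we have
\[
|J_{d-1}(Q_h)|\leq n^{O(1)},\qquad
|Q_h^{(d-1)}|\leq n^{O(1)}\alpha_+^{nL}.
\]
Hence $|J_d(z^{-nL}Q_h)|\leq e^{O(\epsilon n)}$ there. By \eqref{eq:split}, all
such $h$ together have mass at most
$\exp((\lambda_{d-1}+\lambda_d+O(\epsilon))n)$. We multiply this by
$O(nT^{-(1+\kappa)/2})$ and by the number of intervals. It follows that the
$\nu$-integral over $U$ of the mass of the second class is at most
\begin{equation}\label{eq:second}
\exp\bigl((\lambda_{d-1}+\lambda_d-(\kappa-\delta)L\log\alpha_0
+O(\epsilon))n\bigr).
\end{equation}

Since \eqref{eq:descent} fails at $\alpha_0$, the rates in \eqref{eq:first} and
\eqref{eq:second} are both less than $2\lambda_d(\alpha_0)$. By the
Borel--Cantelli lemma there is a rational $t<\lambda_d(\alpha_0)$ such that
$\lambda_d(\alpha)\leq t$ for $\nu$-almost every $\alpha\in U$. We may take $U$
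with rational endpoints. Then $\alpha_0$ lies in one of countably many
$\nu$-null sets of the form $\{\alpha\in U:\lambda_d(\alpha)>t\}$. This proves
the claim. By Frostman's lemma \cite[Theorem~8.8]{mattila}, the Borel set on
which \eqref{eq:descent} fails has $\frac{1+\kappa}2$-dimensional Hausdorff
measure zero.

Now fix $\alpha$ outside this set. The power series with nonzero constant term
and with integer coefficients below a fixed bound form a compact family of
nonzero functions on the unit disc. So there is $d$ such that their derivatives
of order less than $d$ at $1/\alpha$ are not simultaneously small. Applying
this to the reversed polynomials, we see that $|J_d(h)|\leq1$ bounds the degree
of $h$. Hence $\lambda_d=\log c(0)$ for all large $d$.

Suppose that $\lambda_d>\log c(0)$ for some $d$. Let $j\geq d$ be the largest
index with $\lambda_j=\lambda_d$. We can apply \eqref{eq:descent} successively
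to $j,j-1,\ldots,1$, because each application gives the strict inequality
needed for the next. This yields
$\lambda_d\leq\lambda_0-j\kappa L\log\alpha$, which implies
\eqref{eq:regular}.
\end{proof}

\subsection{Polynomials with prescribed value and derivative}

The next proof is a discrete version of the proof of
Proposition~\ref{prop:upper}.

\begin{proof}[Proof of Lemma~\ref{lem:fibre}]
Let $\mathcal A\ni0$ be a finite subset of the support of $c$, and let $t$ be
the sum of $c$ outside $\mathcal A$. Fix the positions and values of the blocks
outside $\mathcal A$, and replace these blocks by $0$. This only changes $w$.
So the supremum in the lemma is at most $(1+t)^n$ times the corresponding
supremum for $c\mathbf 1_{\mathcal A}$. As $t$ can be made arbitrarily small,
we may assume that $c$ has finite support $\mathcal A$.

Suppose that the sum exceeds $e^{\epsilon n}$ for infinitely many $n$ and
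suitable $w$. Choose $h$ at random among its terms, with probability
proportional to $c^{\otimes n}(h)$. Then
\[
H(h)+\E\log c^{\otimes n}(h)\geq\epsilon n.
\]
Let $a$ be uniform on $\{0,\ldots,n-1\}$. Along a subsequence, the law of
$\sigma^{aL}h$ converges to a stationary law on sequences of blocks. Let $p_N$
be the law of its first $N$ blocks, and let $H_N$ be the entropy of $p_N$. Let
$F_N$ be the conditional entropy of $p_N$ given $\lfloor J_2\rfloor$, and put
$b=\sum p_1\log c$.

Cut $h$ into windows of $N$ blocks, and reveal them from the highest degree
downwards. Let $h'$ be the window that begins with block $a$. The lower blocks
contribute $O(1)$ to $J_2(z^{-aL}Q_h)$, and $w$ determines this vector up to
$O(1)$. So, given the higher blocks, $\lfloor J_2(h')\rfloor$ has $O(1)$
possible values. We apply the chain rule, average over the $N$ ways of cutting,
and use the concavity of conditional entropy. In the limit we obtain
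\begin{equation}\label{eq:windows}
\epsilon N\leq F_N+Nb+O(1).
\end{equation}

Fix $M$. Since $c\leq1$, and by the Cauchy--Schwarz inequality, there is a
rational-valued function $u$ supported on $\mathcal A^M$ with
\[
u\geq(p_Mc^{\otimes M})^{1/2},\qquad\sum u^2\leq2,\qquad
\Bigl(\sum u\Bigr)^2\leq\alpha^{2LM}.
\]
Its autocorrelation $h\mapsto\sum_{h'}u(h')u(h'+h)$ is a weight of length
$ML$. For this weight \eqref{eq:regular} gives $S_2(k)\leq2^ke^{o(k)}$.

Let $N=kM$. Let $h'$ and $h''$ have law $p_N$ and be conditionally independent
given their common value of $\lfloor J_2\rfloor$. This pair has entropy
$H_N+F_N$ and satisfies $|J_2(h'-h'')|\leq1$. The Gibbs inequality for
$u^{\otimes k}(h')u^{\otimes k}(h'')$ gives
\[
H_N+F_N-kH_M+Nb\leq\log S_2(k).
\]
With \eqref{eq:windows} we get $\epsilon N\leq kH_M-H_N+k\log2+o(k)$. Divide by
$N$, and let first $k$ and then $M$ tend to infinity. Since $H_N/N$ converges,
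we obtain $\epsilon\leq0$.
\end{proof}

\subsection{Sparse polynomials}

The coefficients in Lemma~\ref{lem:sparse} are unbounded, so the polynomials
may have zeros of high multiplicity. We show that a polynomial with such a zero
is essentially determined by its large coefficients.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $x=1/\alpha$ range over a compact interval $X\subset(0,1)$. Choose $r$ with
$\max X<r<1$, and put $q=\max X/r$. For a polynomial $P=\sum_ia_iz^i$ write
$P_j=P^{(j)}/j!$. We first note that for $x\in X$ and $K\geq1$,
\begin{equation}\label{eq:schwarz}
|a_0|\geq1,\quad\sum_i|a_i|r^i\leq\tfrac12q^{-K}
\quad\Longrightarrow\quad\max_{j<K}|P_j(x)|\geq2^{-K-2}.
\end{equation}
Indeed, let $\mu$ be this maximum. The Taylor polynomial of $P$ at $x$ of
degree $K-1$ is bounded by $2^K\mu$ on $|z|\leq r$. Subtract it from $P$ and
apply the Schwarz lemma on this disc. This gives
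$1-2^K\mu\leq q^K(\frac12q^{-K}+2^K\mu)$, and \eqref{eq:schwarz} follows.

We also need a count. For $0<w\leq n$, the number of ways to choose at most $w$
of $n+1$ positions, and to place there integers $a_i$ with
$\sum|a_i|^{1/2}\leq n$, is at most
\begin{equation}\label{eq:count}
\Bigl(\frac nw\Bigr)^{3w}e^w
\Bigl(1+\Bigl(\frac wn\Bigr)^3\sum_{a\in\Z}e^{-w|a|^{1/2}/n}\Bigr)^{n+1}
\leq\Bigl(\frac nw\Bigr)^{3w}e^{O(w)}.
\end{equation}

Let $\mathcal P$ be the set of integer polynomials of degree at most $n$ with
$a_0\neq0$ and $\sum|a_i|^{1/2}\leq\epsilon_0n$, where $\epsilon_0\leq1$ will
be chosen below. Define $\delta$ and $t_j$ by
\[
1-3\delta=q^{1/6},\qquad t_j=q^{j/6}\,\frac n2\log\frac1{\max X}.
\]
We show that the set of $x\in X$ with $|P(x)|\leq e^{-t_0}$ for some
$P\in\mathcal P$ has measure $O(e^{-n^{1/3}})$. The lemma then follows from the
Borel--Cantelli lemma, on taking $P(z)=z^nQ_h(1/z)$. Below, $E$ stands for
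various factors of size $\exp(O(\log^2n))$.

Put $K_0=\lceil3\log n/\log(1/q)\rceil$. Then $t_j\gg n^{1/2}$ for
$j\leq K_0$, and \eqref{eq:schwarz} applies to every $P\in\mathcal P$ with
$K=K_0$. So if $|P(x)|\leq e^{-t_0}$, there is $j<K_0$ with
\begin{equation}\label{eq:order}
|P_i(x)|\leq e^{-t_j}\quad(i\leq j),\qquad|P_{j+1}(x)|>e^{-t_{j+1}}.
\end{equation}
Fix $j$ and write $t=t_j$. For a single polynomial $P$ of degree at most $n$,
the set
\begin{equation}\label{eq:sublevel}
\bigl\{x\in X:\ |P_j(x)|\leq Ee^{-t},\
|P_{j+1}(x)|\geq\tfrac12e^{-t_{j+1}}\bigr\}
\end{equation}
has measure at most $Ee^{-3\delta t}$.

Suppose first that $j\geq j_0$, where $j_0$ is a large constant independent of
$\epsilon_0$. Put $K=j-\lceil1/\delta\rceil$, and cut $X$ into intervals of
length about $e^{-\delta t}$. If \eqref{eq:order} holds somewhere in one of
them, then Taylor's formula gives $|P_i(x')|\leq Ee^{-t}$ for all $i<K$ at its
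midpoint $x'$.

Call a position $i$ \emph{large} if
$\sum_{l\geq0}|a_{i+l}|r^l>\frac14q^{-K}$. The square roots of these sums add
up to $O(n)$. So there are $O(nq^{K/2})$ large positions. We sort the
polynomials into classes according to their large positions and their
coefficients at these positions. By \eqref{eq:count}, the number of classes is
at most $\exp(O(nKq^{K/2}))$. This is at most $e^{\delta t}$ if $j_0$ is large.

Let $P$ and $\widetilde P$ be distinct members of one class that both satisfy
\eqref{eq:order} somewhere in the same interval. The first position $i$ at
which they differ is not large. So \eqref{eq:schwarz} applies to
$z^{-i}(P-\widetilde P)$ at $x'$, and it gives $x'^{\,i}\leq Ee^{-t}$. It
follows that $P_j-\widetilde P_j$ and $P_{j+1}-\widetilde P_{j+1}$ are bounded
by $Ee^{-t}$ on the whole interval. Thus, for each interval and each class, the
points that satisfy \eqref{eq:order} lie in a single set \eqref{eq:sublevel}.
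Their total measure is at most $Ee^{-\delta t}$.

For $j<j_0$ we use \eqref{eq:count} with $w=\epsilon_0n$. We choose
$\epsilon_0$ so small that $\mathcal P$ has at most $e^{\delta t_{j_0}}$
elements. Then \eqref{eq:sublevel} again bounds the total measure by
$Ee^{-\delta t}$. Summing over $j<K_0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{austin}
T.~Austin, \emph{A new dynamical proof of the Shmerkin--Wu theorem},
J. Mod. Dyn. \textbf{18} (2022), 1--11.

\bibitem{bugeaud}
Y.~Bugeaud, \emph{Distribution modulo one and Diophantine approximation},
Cambridge Tracts in Mathematics, vol.~193, Cambridge University Press, 2012.

\bibitem{blr}
Y.~Bugeaud, L.~Liao and M.~Rams, \emph{Metrical results on the distribution of
fractional parts of powers of real numbers}, Proc. Edinb. Math. Soc.
\textbf{62} (2019), 505--521.

\bibitem{bm}
Y.~Bugeaud and N.~Moshchevitin, \emph{On fractional parts of powers of real
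numbers close to $1$}, Math. Z. \textbf{271} (2012), 627--637.

\bibitem{dubickas}
A.~Dubickas, \emph{Even and odd integral parts of powers of a real number},
Glasg. Math. J. \textbf{48} (2006), 331--336.

\bibitem{flatto}
L.~Flatto, \emph{Z-numbers and $\beta$-transformations}, Symbolic dynamics and
its applications, Contemp. Math., vol.~135, Amer. Math. Soc., 1992, 181--201.

\bibitem{flp}
L.~Flatto, J.~C. Lagarias and A.~D. Pollington, \emph{On the range of
fractional parts $\{\xi(p/q)^n\}$}, Acta Arith. \textbf{70} (1995), 125--147.

\bibitem{jr}
T.~Jordan and A.~Rapaport, \emph{Dimension of ergodic measures projected onto
self-similar sets with overlaps}, Proc. Lond. Math. Soc. \textbf{122} (2021),
191--206.

\bibitem{kahane}
J.-P. Kahane, \emph{Sur la r\'epartition des puissances modulo $1$},
C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 383--385.

\bibitem{mahler}
K.~Mahler, \emph{An unsolved problem on the powers of $3/2$},
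J. Austral. Math. Soc. \textbf{8} (1968), 313--321.

\bibitem{mattila}
P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces},
Cambridge University Press, 1995.

\bibitem{maynard}
J.~Maynard, \emph{Primes with restricted digits}, Invent. Math. \textbf{217}
(2019), 127--218.

\bibitem{my}
C.~G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of regular Cantor
sets with large Hausdorff dimensions}, Ann. of Math. \textbf{154} (2001),
45--96.

\bibitem{pisot}
C.~Pisot, \emph{La r\'epartition modulo $1$ et les nombres alg\'ebriques},
Ann. Scuola Norm. Sup. Pisa \textbf{7} (1938), 205--248.

\bibitem{shmerkin}
P.~Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar
measures, and the $L^q$ norms of convolutions}, Ann. of Math. \textbf{189}
(2019), 319--391.

\bibitem{tijdeman}
R.~Tijdeman, \emph{Note on Mahler's $3/2$-problem}, Norske Vid. Selsk. Skr.
\textbf{16} (1972), 1--4.

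\bibitem{vijayaraghavan}
T.~Vijayaraghavan, \emph{On the fractional parts of powers of a number. IV},
J. Indian Math. Soc. \textbf{12} (1948), 33--39.

\bibitem{wu}
M.~Wu, \emph{A proof of Furstenberg's conjecture on the intersections of
$\times p$- and $\times q$-invariant sets}, Ann. of Math. \textbf{189} (2019),
707--751.

\end{thebibliography}

\end{document}
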